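\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Alexander invariants via elementary Morse theory]{Alexander invariants of hypersurface complements via elementary Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S20; Secondary 14J70, 32Q28, 32S50}
\keywords{hypersurface complement, Alexander module, local system, plurisubharmonic function}

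\begin{abstract}
We give a short proof of the theorems of Dimca and Maxim on the supports and the divisibility of multivariable Alexander invariants. Artin's vanishing theorem for perverse sheaves is replaced by ordinary Morse theory, applied to one explicit proper function on the complement, and by the Mayer--Vietoris sequence.
\end{abstract}

\maketitle

\section{Introduction}

The dependence of the Alexander invariants of a hypersurface complement on the singularities of the hypersurface has been studied by many authors, see for instance \cite{Li}, \cite{Max}, \cite{DL}, \cite{DM}, \cite{LM}, \cite{Wo}, \cite{MW}. The main theorem of Dimca and Maxim \cite[Theorem 3.2]{DM} says that the supports of the multivariable Alexander modules of the complement $\U$ are bounded by local data along a single irreducible component. Their proof, like those in \cite{CDO} and \cite{LM}, works with constructible complexes and rests on Artin's vanishing theorem for perverse sheaves. A second method goes back to Libgober \cite{Li} and is applied to twisted Alexander modules by Wong \cite{Wo}, see also \cite{MW}. It passes to a tube about the component by the Lefschetz theorem for non-compact varieties, due to Hamm and L\^e \cite{HL1}, \cite{HL2} and to Goresky and MacPherson \cite{GM}. In both methods the quoted theorem deals with the same difficulty: the function defining the tube is not proper on $\U$. We show that this difficulty can be removed in a few lines, so that neither theorem is needed.

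In \S2 we fix the notation and record two algebraic facts.

In \S3 we recall, with its proof, the argument of Andreotti and Frankel \cite{AF} for a \emph{proper} plurisubharmonic function. Proposition \ref{key} applies it to
$$\rho=\exp(ku)+|g|^2+|g|^{-2},$$
where $u$ defines the tube and $g$ is an equation for the remaining components. The outcome, Corollary \ref{tube}, is a homological form of the Lefschetz theorem just mentioned. Its statement is therefore known. The contribution of this note is its proof, which we have not found in the literature.

In \S4 we deduce the three theorems of \cite[\S3]{DM} in their full generality. Theorem \ref{infinity} compares $\U$ with the complement of the \emph{link at infinity}. Theorem \ref{main} is the main theorem. Its proof uses nothing beyond the two basic facts on Morse functions quoted in \S3 and the formal properties of singular homology and cohomology. In particular it needs no sheaves, stratifications, resolution of singularities, duality or spectral sequences. Theorem \ref{transversal} treats hypersurfaces transversal at infinity, and gives an annihilator where \cite{DM} gives a bound on the support.

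We use complex coefficients in order to match \cite{DM}. The proofs are the same over any field or over $\Z$, with prime ideals in place of points of the torus.

\section{Multivariable Alexander Invariants}

\subsection{Algebraic Preliminaries}
Let $R_s=\C[t_1^{\pm1},\dots,t_s^{\pm1}]$ and $\T^s=(\C^*)^s$. For an $R_s$-module $A$ and $\lambda\in\T^s$, write $A_\lambda$ for the localization of $A$ at the maximal ideal of $\lambda$. The \emph{support} of $A$ is
$$\supp(A)=\{\lambda\in\T^s;\ A_\lambda\neq0\}.$$
If $A$ is presented by a finite matrix with $p$ rows, one for each generator, its minors of size $p-i$ generate the \emph{elementary ideal} $\mathcal E_i(A)$. The \emph{characteristic variety} $V_i(A)$ is the zero set of $\mathcal E_{i-1}(A)$, and the \emph{characteristic polynomial} $\Delta_i(A)$ is the greatest common divisor of $\mathcal E_i(A)$. A quotient $B$ of $A$ is presented by adding columns to the matrix. Hence $\mathcal E_i(A)\subset\mathcal E_i(B)$, and
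\begin{equation}\label{quot}
V_i(B)\subset V_i(A),\qquad \Delta_i(B)\mid\Delta_i(A)\qquad\text{for all } i.
\end{equation}

\begin{lemma}\label{dual}
Let $C_*$ be a complex of free $R_s$-modules, zero in negative degrees. If $H_q(C_*)=0$ for all $q\le n$, then $H^q(\Hom_{R_s}(C_*,R_s))=0$ for all $q\le n$.
\end{lemma}

\begin{proof}
Starting from $\sigma_{-1}=0$, choose linear maps $\sigma_q:C_q\to C_{q+1}$ for $q\le n$ with $\partial\sigma_q=1-\sigma_{q-1}\partial$. This is possible because $C_q$ is free and the right-hand side takes values in the cycles, which are boundaries. A cocycle $\varphi$ of degree $q\le n$ then equals $(\varphi\sigma_{q-1})\partial$.
\end{proof}

\subsection{Alexander Modules of a Complement}
Let $n\ge1$. Let $V\subset\CP^{n+1}$ be a reduced hypersurface of degree $d$, with equation $f=f_1\cdots f_s$ and irreducible components $V_j=\{f_j=0\}$ of degrees $d_j$. Let $H=\{x_0=0\}$ be a hyperplane not contained in $V$, and put
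$$\U=\CP^{n+1}\setminus(V\cup H)\subset\C^{n+1}.$$
The winding numbers of the functions $f_j/x_0^{d_j}$ identify $H_1(\U;\Z)$ with $\Z^s$, see \cite[(4.1.3), (4.1.4)]{Di}. Let $\U^{ab}\to\U$ be the corresponding covering, and let $t_1,\dots,t_s$ be the standard generators of its deck group.

For a subspace $E\subset\U$, let $C_*(E)$ be the complex of singular chains, with coefficients in $\C$, of the preimage of $E$ in $\U^{ab}$. It is free over $R_s$, with one generator for each singular simplex of $E$. It computes homology and cohomology with coefficients in the local systems $\LL$ and $\LL^\vee$ of \cite{DM}:
$$H_q(E;\LL)=H_q(C_*(E)),\qquad H^q(E;\LL^\vee)=H^q(\Hom_{R_s}(C_*(E),R_s)).$$
The \emph{Alexander modules} of $\U$ are $A_q(\U)=H_q(\U;\LL)$ and $A^q(\U)=H^q(\U;\LL^\vee)$. We write $V_{i,q}(\U)$ and $\Delta_{i,q}(\U)$ for the characteristic varieties and polynomials of $A_q(\U)$. The opposite convention for the module structures replaces each $t_j$ by $t_j^{-1}$ and changes none of the statements below.

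\section{A Lefschetz Theorem via a Proper Function}

An \emph{exhaustion} is a smooth real function $\rho$ all of whose sublevel sets $\{\rho\le c\}$ are compact. We abbreviate ``strictly plurisubharmonic'' to \emph{spsh}. We say that an inequality holds \emph{on a singular chain} if it holds on the union of the images of its simplices, which is a compact set.

Two facts about a smooth manifold without boundary will be used.

\noindent (M1) Morse functions are dense in the strong $C^2$ topology \cite[Ch.~6, Theorem 1.2]{Hi}.

\noindent (M2) Let $a<b$ be regular values of a Morse function $\phi$, with $\phi^{-1}[a,b]$ compact. Then $\{\phi\le b\}$ is obtained up to homotopy from $\{\phi\le a\}$ by attaching one cell for each critical point in $\phi^{-1}[a,b]$, of dimension equal to its index \cite[\S3]{Mi}.

The first lemma is the classical argument of \cite{AF}, see also \cite[\S7]{Mi}.

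\begin{lemma}\label{AFlemma}
Let $\rho$ be an spsh exhaustion of a complex manifold $W$ of dimension $n+1$, and put $W_a=\{\rho>a\}$. For every local system $\MM$ on $W$ and all $a<b$,
$$H_q(W_a,W_b;\MM)=0\qquad\text{for } q\le n.$$
\end{lemma}

\begin{proof}
Let $z$ be a relative $q$-cycle. Choose $0<\eta<b-a$ such that $\rho>a+3\eta$ on $z$ and $\rho>b+3\eta$ on $\partial z$. Being spsh is an open condition in the strong $C^2$ topology, so (M1) gives an spsh Morse function $\rho'$ with $|\rho'-\rho|<\eta$. Take regular values $a'\in(a+\eta,a+2\eta)$ and $b'\in(b+\eta,b+2\eta)$ of $\rho'$. Then $z$ is a relative cycle of the pair
$$(\{\rho'\ge a'\},\{\rho'\ge b'\})\subset(W_a,W_b).$$
The Hessian $Q$ of $\rho'$ at a critical point satisfies $Q(v)+Q(iv)>0$ for $v\ne0$, since this sum is a positive multiple of the Levi form. A real subspace $F$ on which $Q\le0$ therefore has $F\cap iF=0$, so $\dim F\le n+1$. Thus every critical point of $-\rho'$ has index at least $n+1$. By (M2) for $-\rho'$, the smaller pair has no homology in degrees $\le n$, and $z$ bounds.
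\end{proof}

The next result is the key step. The local system is given only off the zero set of $g$, and nothing is assumed about the singularities of that set.

\begin{prop}\label{key}
Let $u$ be an spsh exhaustion of a complex manifold $Y$ of dimension $n+1$, and let $g$ be a holomorphic function on $Y$. Put $W=\{g\ne0\}$ and $K=\{u\le0\}$. For every local system $\MM$ on $W$,
$$H_q(W,W\setminus K;\MM)=0\qquad\text{for } q\le n.$$
\end{prop}

\begin{proof}
We omit $\MM$ from the notation. Let $z$ be a relative $q$-cycle, so that $g\neq0$ on $z$ and $u>0$ on $\partial z$. By compactness we can make the following choices, in this order.

\noindent (i) Multiply $g$ by a constant so that $|g|\ge2$ on $z$.

\noindent (ii) Choose $b>3$ such that $2+|g|^2\le b$ on $K$.

\noindent (iii) Choose $k>0$ such that $\exp(ku)>b$ on $\partial z$.

\noindent Consider on $W$ the function
$$\rho=\exp(ku)+|g|^2+|g|^{-2}.$$
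Its first term is spsh and the other two are plurisubharmonic. It is an exhaustion of $W$, since an upper bound on $\rho$ bounds $u$ from above and keeps $|g|$ away from $0$. Put $W_a=\{\rho>a\}$. By (i) and (iii), $z$ is a relative cycle of $(W_3,W_b)$.

At a point of $K$ where $|g|=1$ we have $\rho\le3$. Hence $K\cap W_3$ is the \emph{disjoint} union of the two sets
$$K^+=K\cap W_3\cap\{|g|\ge1\},\qquad K^-=K\cap W_3\cap\{|g|\le1\},$$
which are closed in $W_3$. Their complements form an open cover of $W_3$, so the relative Mayer--Vietoris sequence gives
$$H_q(W_3,W_3\setminus K)\cong H_q(W_3,W_3\setminus K^+)\oplus H_q(W_3,W_3\setminus K^-).$$
The class of $z$ is zero in the second summand, because $z$ misses $K^-$ by (i). On $K^+$ we have $\rho\le2+|g|^2\le b$ by (ii), so $W_b\subset W_3\setminus K^+$. The class of $z$ in the first summand therefore comes from $H_q(W_3,W_b)$, which is zero by Lemma \ref{AFlemma}. Thus $z$ bounds in $(W_3,W_3\setminus K)$, and hence in $(W,W\setminus K)$.
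\end{proof}

\begin{remark}
The term $|g|^{-2}$ makes the function proper, but it also adds a neighborhood of the zero set of $g$ to each superlevel set. Inside $K$, the wall $|g|=1$ separates this unwanted part from the cycle, and so it can be discarded. The ingredients of $\rho$ are familiar. Adjoining $1/g$ is the usual way to see that $W$ is Stein. Modifying an exhaustion by a steep convex function is standard in the theory of Runge pairs, whose topology was studied by Andreotti and Narasimhan \cite{AN}.
\end{remark}

Now let $h$ be one of the forms $x_0,f_1,\dots,f_s$, and let $\ell$ be its degree. The \emph{tubes}
$$T_r=\{x\in\CP^{n+1};\ |h(x)|<r\|x\|^\ell\},\qquad r>0,$$
form a basis of neighborhoods of the hypersurface $\{h=0\}$.

\begin{cor}\label{tube}
For every $r>0$ and every $q\le n$, the following hold.

\noindent (i) $H_q(\U,\U\cap T_r;\MM)=0$ for every local system $\MM$ on $\U$.

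\noindent (ii) The restriction $A^q(\U)\to H^q(\U\cap T_r;\LL^\vee)$ is injective.
\end{cor}

\begin{proof}
Apply Proposition \ref{key} to
$$Y=\CP^{n+1}\setminus\{h=0\},\qquad u=\log\frac{r\|x\|^\ell}{|h(x)|},\qquad g=\frac{(x_0f)^\ell}{h^{d+1}}.$$
The function $u$ is an exhaustion of $Y$, and its Levi form is a positive multiple of the Fubini--Study metric. Here $W=\U$ and $W\setminus K=\U\cap T_r$, which proves (i). Lemma \ref{dual}, applied to the free complex $C_*(\U)/C_*(\U\cap T_r)$, now gives $H^q(\U,\U\cap T_r;\LL^\vee)=0$ for $q\le n$. This implies (ii).
\end{proof}

\section{Divisibility Results and Supports}

We begin with the link at infinity, whose definition rests on the following standard fact. A continuous semialgebraic function on a semialgebraic set is a trivial fibration over some interval $(c,\infty)$, see \cite[Theorem 9.3.2]{BCR}. Choose such a $c>0$ for the norm on $\U\subset\C^{n+1}$, and let $\U_\infty$ be the intersection of $\U$ with a sphere of radius greater than $c$ about the origin. For $h=x_0$ and $r=(1+c^2)^{-1/2}$, the set $\U\cap T_r$ is the part of $\U$ where the norm exceeds $c$, so it deformation retracts onto $\U_\infty$. Hence Corollary \ref{tube} holds with $\U_\infty$ in place of $\U\cap T_r$.

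Put $A_q(\U_\infty)=H_q(\U_\infty;\LL)$. For $n=1$ this is the definition in \cite{DM}. For $n\ge2$ that paper uses the universal abelian cover of $\U_\infty$, which gives the same module: by Corollary \ref{tube}(i) with $\MM=\Z$, the space $\U_\infty$ is connected and $H_1(\U_\infty;\Z)\cong H_1(\U;\Z)$.

\begin{thm}[{\cite[Theorem 3.1]{DM}}]\label{infinity}
Let $q\le n$. Then $V_{i,q}(\U)\subset V_{i,q}(\U_\infty)$ and $\Delta_{i,q}(\U)$ divides $\Delta_{i,q}(\U_\infty)$, for every $i$. Both relations are equalities when $q<n$.
\end{thm}

\begin{proof}
By Corollary \ref{tube}(i), the map $A_q(\U_\infty)\to A_q(\U)$ is bijective for $q<n$ and surjective for $q=n$. Apply (\ref{quot}).
\end{proof}

We come to the main theorem. For $x\in V$, put $\U_x=\U\cap B_x$, where $B_x$ is a small open ball about $x$ in $\CP^{n+1}$. As usual, a condition on $\U_x$ is understood to hold for all sufficiently small balls. The theorem is stated in \cite{DM} under the standing assumption that $H$ is transversal to $V$, which we do not need.

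\begin{thm}[{\cite[Theorem 3.2]{DM}}]\label{main}
Let $V_1$ be an irreducible component of $V$, let $\lambda\in\T^s$, and let $\epsilon\ge0$ be an integer. Suppose that
$$\lambda\notin\supp H^q(\U_x;\LL^\vee)\qquad\text{for all } x\in V_1\text{ and all } q<n+1-\epsilon.$$
Then $\lambda\notin\supp A^q(\U)$ for all $q<n+1-\epsilon$.
\end{thm}

\begin{proof}
For a compact subset $P\subset V_1$, put
$$G^q(P)=\varinjlim_{O\supset P}H^q(\U\cap O;\LL^\vee)_\lambda,$$
where $O$ runs over the open neighborhoods of $P$ in $\CP^{n+1}$. Localization and direct limits are exact. So Corollary \ref{tube}(ii), with $h=f_1$, shows that $A^q(\U)_\lambda$ embeds in $G^q(V_1)$ for $q\le n$. It is therefore enough to prove that $G^q(P)=0$ for all $P$ and all $q<n+1-\epsilon$. We use the Mayer--Vietoris induction over compact sets that is familiar from proofs of Poincar\'e duality.

For compact $P,P'\subset V_1$, the Mayer--Vietoris sequences of pairs of neighborhoods give in the limit an exact sequence
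\begin{equation}\label{MV}
G^{q-1}(P\cap P')\to G^q(P\cup P')\to G^q(P)\oplus G^q(P').
\end{equation}
Here we use that every open $O\supset P\cap P'$ is the intersection of a neighborhood of $P$ and a neighborhood of $P'$. To get these, add to $O$ disjoint neighborhoods of the disjoint compact sets $P\setminus O$ and $P'\setminus O$.

Let $0\le q<n+1-\epsilon$, and assume that $G^{q-1}$ vanishes on all compact subsets of $V_1$, as it does when $q=0$. By (\ref{MV}), a class of degree $q$ on a finite union of compact sets is zero if it is zero on each of them. Now let $\xi\in G^q(P)$ be represented on a neighborhood $O$. By hypothesis, each $x\in P$ is the center of a ball $B_x\subset O$ with $H^q(\U\cap B_x;\LL^\vee)_\lambda=0$. Finitely many of the concentric closed balls of half the radius cover $P$, and $\xi$ is zero on the intersection of $P$ with each of them. Hence $\xi=0$.
\end{proof}

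Finally, suppose that $H$ is \emph{transversal} to $V$, that is, to every stratum of some Whitney stratification of $V$. To use this hypothesis we need Thom's first isotopy lemma \cite[Part I, \S1.5]{GM}: a proper smooth map from a Whitney stratified manifold to an open disc, submersive on each stratum, is a trivial fibration by a homeomorphism that preserves the strata. The same lemma lies behind the local product structure used in \cite{DM}. We follow instead the deformation to a cone, which is known from the one-variable case, see \cite{Max} and \cite[\S4.1]{DL}.

\begin{thm}[{compare \cite[Theorem 3.6]{DM}}]\label{transversal}
If $H$ is transversal to $V$, then $t_1^{d_1}\cdots t_s^{d_s}-1$ annihilates $A^q(\U)$ and $A_q(\U)$ for all $q\le n$. In particular, the supports of these modules lie in the hypersurface $t_1^{d_1}\cdots t_s^{d_s}=1$ and have positive codimension in $\T^s$.
\end{thm}

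\begin{proof}
Let $S$ be the unit sphere in $\C^{n+1}$. Stratify $\CP^{n+1}$ by the strata of $V$ and the complement of $V$, and pull this stratification back by the submersion
$$\C\times S\to\CP^{n+1},\qquad(\tau,y)\mapsto(\tau:y).$$
Transversality says that $\tau$ is submersive on each stratum along $\{0\}\times S$. By Whitney's condition (a) and the compactness of $S$, the same holds over a small disc $D$ about $0$. By the isotopy lemma,
$$\Sigma=\{(\tau,y)\in D\times S;\ f(\tau,y)\ne0\}$$
is a trivial fibration over $D$. For small $\tau\ne0$, the map $y\mapsto y/\tau$ identifies the fiber $\Sigma_\tau$ with $\U_\infty$.

The circle acts on $\Sigma_0$ by scalar multiplication, and $f_j$ winds $d_j$ times along each orbit. Transport this action to $\Sigma_\tau$ by the trivialization. Since $f_j$ has no zero on $\Sigma$, the winding numbers do not change. As $f_j(1,y/\tau)=\tau^{-d_j}f_j(\tau,y)$, we obtain a circle action on $\U_\infty$ whose orbits have class $(d_1,\dots,d_s)$ in $H_1(\U;\Z)$.

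One turn of the circle lifts to a homotopy, on the preimage of $\U_\infty$ in $\U^{ab}$, from the identity to the deck transformation $t_1^{d_1}\cdots t_s^{d_s}$. By uniqueness of lifts, this homotopy commutes with the deck group, so it gives an $R_s$-linear chain homotopy on $C_*(\U_\infty)$. Thus $t_1^{d_1}\cdots t_s^{d_s}-1$ annihilates $H^q(\U_\infty;\LL^\vee)$ and $H_q(\U_\infty;\LL)$. For $q\le n$, Corollary \ref{tube} shows that $A^q(\U)$ is a submodule of the first and $A_q(\U)$ is a quotient of the second.
\end{proof}

\end{document}
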